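# Exact Freezing Temperature of a Random Heteropolymer with an Arbitrary Set of Monomers on the Bethe Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a compact self-avoiding chain with a quenched random sequence of $q$ monomer species on a random graph of fixed coordination number $z$. For $z=3$ and $z=4$ we prove a formula for the free energy that holds for every interaction matrix, every composition and every temperature. The chain freezes when the mutual information carried by its contacts equals its conformational entropy. The overlap of two replicas tends to 0 above this point and takes only the values 0 and 1 below it. For $z\ge5$ we prove the same results under an explicit condition, and prove that the formula fails under another. No replica limit, ansatz or expansion in the disorder is used. Some genuine heteropolymers turn out never to freeze.

## I. INTRODUCTION

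The order of the monomers in a heteropolymer is fixed at synthesis, while their placement in space is free to equilibrate. Whether this suffices to select a small set of conformations at low temperature is a basic question in the physics of proteins.

Bryngelson and Wolynes [1] approached it through Derrida's Random Energy Model [2]. Replica calculations supported that picture for independent pair interactions [3] and for two-letter sequences [4]. Pande, Grosberg and Tanaka [5] extended them to $q$ species with an arbitrary interaction matrix. They obtained an equation for the freezing temperature $T_f$ and concluded that every genuine heteropolymer freezes. Their derivation takes the replica limit, truncates at second order in the auxiliary fields, and assumes that overlaps are 0 or 1. Later work showed that the underlying independence of energies cannot be taken for granted [6,7].

The most complete treatment known to us is that of Montanari, Müller and Mézard [8,9]. They placed the chain on the Bethe lattice, understood as a random regular graph. This retains connectivity, excluded volume and the full nonlinear dependence on the interactions. Using the cavity method, they found a liquid solution whose entropy turns negative on cooling. They predicted either abrupt freezing or an earlier instability toward a "soft" glass. These predictions rest on unproved assumptions about pure states. We know of no proof that a chain with a quenched sequence freezes on a lattice of fixed coordination number, and of no criterion guaranteeing that the liquid survives until its entropy vanishes.

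In this paper we supply both for the compact chain on the Bethe lattice. The free energy we establish is the Bethe–Peierls liquid expression stopped at zero entropy, and we do not claim that expression as new. The new results are the proof that it is exact, conditions for its validity and failure, and the derivation of the overlap structure assumed in [5]. The central step, Theorem 1, shows that quenching the sequence can only cut off this entropy at zero.

## II. DEVELOPMENT OF THE THEORY

### A. The Model and its Hamiltonian

Fix $z\ge3$ and put $c=z-2$. Let $G$ be a uniformly random simple $z$-regular graph on $N$ sites, with $zN$ even. A *conformation* $r=(r_1,\dots,r_N)$ is a Hamilton cycle of $G$ with a starting site and a direction. Its $N$ edges are *bonds*. The other $cN/2$ edges of $G$ are *contacts*.

The species $s_1,\dots,s_N\in\{1,\dots,q\}$ are independent of each other and of $G$, with probabilities $p_i>0$. For any real symmetric matrix $B$, define

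$$
\mathcal H=\sum_{\text{contacts }\{r_I,r_J\}}B_{s_Is_J},\qquad Z=\sum_r e^{-\mathcal H/T},\qquad F=-T\ln Z. \tag{1}
$$

We write $H$ for Shannon entropy, $\mathsf I$ for mutual information, and $h=-\sum_i p_i\ln p_i$. "W.h.p." means with probability tending to 1 as $N\to\infty$. Three published facts will be used.

**(F1)** Label the $z$ half-edges at each site. Of their $M=(zN-1)!!$ pairings, a fraction bounded away from zero gives a simple graph. W.h.p. $G$ has $e^{Ns_z+o(N)}$ conformations [10], where

$$
s_z=\ln(z-1)+\frac c2\ln\frac cz>0. \tag{2}
$$

**(F2)** Consider a function of $O(N)$ independent variables, or of a bounded number of uniform permutations or pairings of $O(N)$ objects. Suppose one substitution, transposition or switching changes it by $O(1)$. Then it deviates from its mean by $\delta N$ with probability at most $2e^{-\kappa\delta^2N}$, for some $\kappa>0$ [11]. In particular, all but an exponentially small fraction of outcomes lie within $O(\sqrt\delta)N$ such changes of any set of probability at least $e^{-\delta N}$.

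**(F3)** W.h.p. all adjacency eigenvalues of $G$, except the one belonging to the constant vector, have modulus at most $2\sqrt{z-1}+o(1)$ [12].

### B. Counting of States

The *contact table* $\pi$ of a conformation is the joint distribution of the species at the two ends of a uniformly chosen oriented contact. It is symmetric, and its marginal is the composition of the chain. For a table with marginal $p$, put

$$
e(\pi)=\frac c2\sum_{ij}\pi_{ij}B_{ij},\qquad
D(\pi)=\sum_{ij}\pi_{ij}\ln\frac{\pi_{ij}}{p_ip_j},\qquad
\Sigma(\pi)=s_z-\frac c2D(\pi). \tag{3}
$$

The energy is $Ne(\pi)$. We abbreviate $\Phi=h+\Sigma$.

A *state* is a triple $(G,r,s)$. In counts we allow $G$ to be any pairing. A state is equivalent to four freely chosen items:

- the order $r$ of the sites;
- the marks $b$, naming the half-edges by which the chain enters and leaves each site;
- the pairing $C$ of the remaining half-edges, numbered $1,\dots,c$ at each site;
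- the coloring $\sigma$ of the sites by species, $\sigma(r_I)=s_I$.

Write $\omega=(b,\sigma)$. Then $G$ and $\omega$ determine the state up to the choice of $r_1$.

Stirling's formula gives $N!\,[z(z-1)]^N(cN-1)!!=Me^{Ns_z+o(N)}$. For a fixed coloring and uniform $C$, a compatible table $\pi$ has probability

$$
\frac{\prod_i(cNp_i)!}{(cN-1)!!\,\prod_{i<j}(cN\pi_{ij})!\,\prod_i(cN\pi_{ii})!!}=e^{-NcD(\pi)/2+o(N)}. \tag{4}
$$

There are only polynomially many tables. Hence the number of states with table $\pi+o(1)$ is at most

$$
Me^{N\Phi+o(N)}\ \text{ in total},\qquad Me^{N\Sigma+o(N)}\ \text{ for a prescribed sequence}. \tag{5}
$$

Call a random state *flat at* $\pi$ if $G$ is simple, the table is uniformly $\pi+o(1)$, and all point probabilities satisfy

$$
\Pr(G,r,s)\le e^{-N\Phi+o(N)}/M,\qquad \Pr(G)\le e^{o(N)}/M.
$$

Flatness survives conditioning on any event of probability $e^{-o(N)}$. Comparison with (5) gives

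$$
H(G)=\ln M-o(N),\quad H(\omega|G)=N\Phi+o(N),\quad H(r|b,C,\sigma)=\ln N!-o(N). \tag{6}
$$

It also shows that the law of $s$ has density at most $e^{o(N)}$ with respect to the law of independent species.

### C. Entropy of Two Replicas

To *cut* an edge is to unpair its two half-edges. Our first lemma says that cutting a few bonds loses little information.

**Lemma 1.** *In a flat state, cut a nonrandom number $m$ of bonds, chosen in any way, to obtain $G^\circ$. With $\Delta=2\ln\binom{zN}{m}+m$,*

$$
H(\omega|G^\circ)\le N\Phi+\Delta+o(N),\qquad \mathsf I(\omega;G|G^\circ)\le\Delta+o(N). \tag{7}
$$

*Proof.* Assume $m\ge1$. The pair $(G^\circ,\omega)$ describes $m$ directed pieces of chain. Joining them in any cyclic order and choosing a starting site gives $N(m-1)!\ge m!$ states with the same table. Each state yields at most $\binom Nm$ such pairs. So (5) gives

$$
H(G^\circ,\omega)\le\ln M+N\Phi-\ln m!+\ln\tbinom Nm+o(N).
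$$

There are $(2m-1)!!\le2^mm!$ ways to complete $G^\circ$, so $H(G^\circ)\ge\ln M-\ln m!-m\ln2-o(N)$. Subtraction gives the first bound. The second follows from it and from $H(\omega|G,G^\circ)\ge H(\omega|G)-\ln\binom{zN}m$. ∎

For a set $A$ of monomer numbers, let $\omega_A$ be $\omega$ on the sites $r(A)$, with blanks elsewhere. Define $b_A$ and $\sigma_A$ likewise. The next lemma is an approximate form of Han's inequality [13].

**Lemma 2.** *Let $A$ be a nonrandom union of $o(N)$ intervals, with $|A|/N\to\alpha$. For a flat state,*

$$
H(\omega_A|G)\ge N(\alpha\Phi+g)-o(N), \tag{8}
$$

*where $g\ge0$ is a constant. If $\Sigma=0$ and $0<\alpha<1$, one can take $g>0$.*

The proof is in Appendix A.

Now take two conformations $r,r'$ of the same sequence in the same graph. A bond of $r'$ is *new* if it is a contact of $r$. Divide the bonds of $r'$ into consecutive windows of length $\ell=\lfloor\ln\ln N\rfloor$. In each window cut the first and the last new bond, if there are any.

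This makes $m=o(N)$ cuts and breaks $r'$ into *pieces*. The corresponding intervals of monomer numbers are *slots*. A piece or slot is *copied* if it contains no new bond. An uncopied piece lies between the two cuts of one window, so it has at most $\ell$ monomers.

The list of slots, with the copied ones marked, is the *pattern* of $(r,r')$. There are $e^{o(N)}$ patterns. We may therefore always condition on the most likely one without losing flatness. Let $A$ be the union of its copied slots, and pass to a subsequence along which $|A|/N\to\alpha$.

**Proposition 1.** *Suppose that $(G,r,s)$ and $(G,r',s)$ are both flat at $\pi$ and that their pattern is nonrandom. Then*

$$
H(G,s,r,r')\le\ln M+N\big[\Phi+(1-\alpha)\Sigma-g\big]+o(N). \tag{9}
$$

*Proof.* If $m=0$, then $r'$ is one of $2N$ relabelings of $r$ and the claim is immediate, with $\alpha=1$ and $g=0$. Otherwise let there be $m_1$ copied and $m_2$ uncopied slots. We reveal the data in five steps and bound the conditional entropy of each, up to $o(N)$.

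1. Reveal $(G^\circ,r,s)$. The cut edges are contacts of $r$. Pairing their half-edges arbitrarily gives at least $m!$ states with table $\pi+o(1)$. Each state arises from at most $\binom{zN}m=e^{o(N)}$ such triples. The cost is at most $\ln M+N\Phi-\ln m!$.

2. Reveal the copied pieces, unordered. They are arcs of $r$. It suffices to say, for each free half-edge, whether it begins such an arc, and in which direction, or ends one, or does neither. The cost is $O(m)=o(N)$.

3. Assign these pieces to the copied slots, at cost at most $\ln m_1!$. Since $s$ is known, this determines $\omega'_A$.

4. Reveal $\omega'$. Given $G^\circ$ and $\omega'$, specifying $\omega'_A$ takes at most $m$ bits. Also $H(\omega'_A|G^\circ)\ge H(\omega'_A|G)-o(N)$. By (7) and (8), applied to the second state, the cost is at most $N[(1-\alpha)\Phi-g]$.

5. All pieces, and the words of species they spell, are now known. Assign the uncopied pieces to their slots, which determines $r'$ and $G$. Each piece must match the word of $s$ in its slot. If $n_w$ uncopied slots carry the word $w$, the cost is at most $\mathbb E\ln\prod_wn_w!$.

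The part of $s$ outside $A$ has entropy $(1-\alpha)Nh+o(N)$, because its law has density at most $e^{o(N)}$ with respect to independent species. It can be described by the numbers $n_w$, followed by one of at most $m_2!/\prod_wn_w!$ arrangements. The numbers cost $O(q^{\ell+1}\ln N)=o(N)$. Therefore

$$
\mathbb E\ln\prod_wn_w!\le\ln m_2!-(1-\alpha)Nh+o(N).
$$

Add the five costs and use $m_1!\,m_2!\le m!$. ∎

### D. Quenching the Sequence

Let $\mathcal N_\delta(G,s)$ count the conformations whose table is within $\delta$ of $\pi$ in the $\ell^1$ norm. Put $\Omega_\delta(G)=\sum_s\mathcal N_\delta(G,s)$. We say that $\pi$ is

- *realized* if, for every $\delta>0$, w.h.p. $\mathcal N_\delta\ge e^{N(\Sigma-\delta)}$;
- *freely realized* if, for every $\delta>0$, w.h.p. $\Omega_\delta\ge e^{N(\Phi-\delta)}$.

The second notion concerns a chain that may choose its own sequence. The following statement is a covering theorem in the spirit of Wyner's [14]. Here the codewords are spelled along Hamilton cycles and are not independent.

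**Theorem 1.** *For every $z\ge3$, a table $\pi$ is realized if and only if it is freely realized and $\Sigma(\pi)\ge0$.*

*Proof.* If $\Sigma<0$, then (5) and Markov's inequality give $\mathcal N_\delta=0$ w.h.p. for small $\delta$. If $\pi$ is realized, summing over typical sequences shows that it is freely realized.

Conversely, let $\pi$ be freely realized with $\Sigma\ge0$. Choose $\delta_N\to0$ slowly and write $\mathcal N,\Omega$ for $\mathcal N_{\delta_N},\Omega_{\delta_N}$. By the hypothesis and (5), w.h.p. $\Omega(G)=e^{N\Phi+o(N)}$. Call such graphs good. Fix $\delta>0$, and call a state counted by $\Omega$ *crowded* if $\mathcal N(G,s)>e^{N(\Sigma+\delta)}$.

We claim that w.h.p. at most half of the states of $G$ are crowded. Otherwise, along a subsequence, the opposite holds for a fixed positive fraction of all graphs, which we may take to be good. Choose $(G,r,s)$ uniformly among the crowded states of these graphs. Then choose $r'$ uniformly among the $\mathcal N(G,s)$ conformations.

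Both states are flat, and every value of $(G,s,r,r')$ has probability at most $e^{-N(\Phi+\Sigma+\delta)+o(N)}/M$. This remains true after conditioning on the most likely pattern. The joint entropy is then at least $\ln M+N(\Phi+\Sigma+\delta)-o(N)$, contradicting (9). The claim follows.

Only $e^{Nh+o(N)}$ sequences contribute to $\Omega$. Those with $\mathcal N<e^{N(\Sigma-\delta)}$ therefore contribute $o(\Omega)$. So at least $\Omega/4$ comes from sequences with

$$
e^{N(\Sigma-\delta)}\le\mathcal N(G,s)\le e^{N(\Sigma+\delta)}.
$$

There are at least $e^{N(h-\delta)-o(N)}$ of these, with total probability at least $e^{-\delta N-o(N)}$. By (F2), the actual sequence w.h.p. differs from one of them in $O(\sqrt\delta)N$ places. The same conformations then have tables within $O(\sqrt\delta)$ of $\pi$. As $\delta$ is arbitrary, $\pi$ is realized. ∎

### E. The Chain with a Free Sequence

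For a table with positive entries, let $P_{ij}=\pi_{ij}/p_i$. Let $\lambda(\pi)$ be an eigenvalue of $P$ of largest modulus on functions of mean zero. Define the contraction coefficient

$$
\eta(\pi)=\sup_{\nu\ne p}\frac{\mathrm{KL}(\nu P\,\|\,p)}{\mathrm{KL}(\nu\,\|\,p)},
$$

where $\nu$ ranges over distributions of species and KL is relative entropy.

Put $\epsilon=\min_{ij}\pi_{ij}/(p_ip_j)$. Then $P$ is a mixture of independent resampling from $p$, with weight $\epsilon$, and another kernel preserving $p$. Convexity and data processing give

$$
\eta(\pi)\le1-\epsilon<1. \tag{10}
$$

**Proposition 2.**

*(a) If $(z-3)\,\eta(\pi)<1$, then $\pi$ is freely realized.*

*(b) If $(z-3)|\lambda(\pi)|>\sqrt{z-1}$, there are $\delta,\kappa>0$ such that w.h.p. $\mathcal N_\delta\le e^{N(\Sigma-\kappa)}$.*

The proof is in Appendix B. By (10), the condition in (a) always holds for $z=3$ and $z=4$.

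### F. Freezing Transition

For $T>0$, the strictly convex function $e-T\Sigma$ has a unique minimizer among tables with marginal $p$. Lagrange multipliers give it in the matrix-scaling form [15]

$$
(\pi_T)_{ij}=p_ip_j\,a_ia_j\,e^{-B_{ij}/T},\qquad a_i\sum_jp_ja_je^{-B_{ij}/T}=1,\qquad a_i>0. \tag{11}
$$

Let $D_0$ be the least value of $D$ among the tables that minimize $e$. As $T$ falls from $\infty$ to 0, $D(\pi_T)$ rises continuously from 0 to $D_0$. To see the monotonicity, test $\pi_T$ and $\pi_{T'}$ in each other's minimization problems. Equality forces $\pi_T=\pi_{T'}$, which by (11) happens only if $B_{ij}=\beta_i+\beta_j$. In that case the energy does not depend on the conformation and $D_0=0$.

If $cD_0/2>s_z$, define $T_f$ as the unique solution of

$$
\boxed{\;\frac{z-2}{2}\,D(\pi_{T_f})=\ln(z-1)+\frac{z-2}{2}\ln\frac{z-2}{z}\;} \tag{12}
$$

Otherwise put $T_f=0$. With $T_*=\max(T,T_f)$ and $\pi_*=\pi_{T_*}$, set

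$$
f(T)=T_*\Big[c\sum_ip_i\ln a_i(T_*)-s_z\Big]. \tag{13}
$$

**Theorem 2.** *Fix $q$, $p$, $B$ and $T>0$.*

*(a) Suppose that $z\in\{3,4\}$, or more generally that $(z-3)\eta(\pi_*)<1$. Then $F/N\to f(T)$ in probability. The Gibbs entropy per monomer tends to $\Sigma(\pi_*)$, which is positive for $T>T_f$ and zero for $T\le T_f$.*

*(b) Suppose that $(z-3)|\lambda(\pi_*)|>\sqrt{z-1}$. Then w.h.p. $F/N$ exceeds $f(T)$ by a positive constant.*

*Proof.* The table $\pi_*$ is the unique minimizer of $e-T\Sigma$ subject to $\Sigma\ge0$. For $T\ge T_f$ this is clear. For $T<T_f$, write

$$
e-T\Sigma=(e-T_f\Sigma)+(T_f-T)\Sigma
$$

and note that $\pi_{T_f}$ minimizes both terms on that set. Substitution of (11) shows that the minimum is $f(T)$.

By (5) and Markov's inequality, w.h.p. every table $\pi$ occurs at most $e^{N\Sigma(\pi)+o(N)}$ times. In particular, tables with $\Sigma$ negative and bounded away from zero do not occur. Hence $Z\le e^{-Nf/T+o(N)}$. By compactness, tables outside any fixed neighborhood of $\pi_*$ contribute exponentially less than this bound.

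In case (a), Proposition 2(a) and Theorem 1 show that $\pi_*$ is realized. This gives the matching lower bound on $Z$. The Gibbs measure therefore concentrates on tables near $\pi_*$, and its entropy is $(\langle\mathcal H\rangle-F)/T=N\Sigma(\pi_*)+o(N)$.

In case (b), Proposition 2(b) makes the contribution of a neighborhood of $\pi_*$ exponentially smaller too. ∎

When $T_f>0$ and (a) applies at $T_f$, letting $T\to0$ shows that the ground-state energy per monomer tends to $e(\pi_{T_f})$.

The order parameter of [5] corresponds here to $Q=N^{-1}\#\{I:r_I=r'_I\}$.

**Theorem 3.** *Under the hypothesis of Theorem 2(a), draw $r,r'$ independently from the Gibbs measure of the same $(G,s)$. If $T>T_f$, then $Q\to0$ in probability. If $T\le T_f$, then $\min(Q,1-Q)\to0$ in probability.*

The proof is in Appendix C.

## III. DISCUSSION

### A. What is $D$?

The quantity $D(\pi)$ is the mutual information between the two species in a contact. It is the entropy that the chain must spend, per contact, to arrange its partners according to $\pi$. Equation (12) says that freezing occurs when this cost exhausts the available entropy $s_z$.

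Let $\tilde B$ be $B$ with its $p$-weighted row and column means removed. Expanding (11) gives

$$
D(\pi_T)=\frac{\langle\tilde B^2\rangle}{2T^2}+O(T^{-3}),\qquad \langle\tilde B^2\rangle=\sum_{ij}p_ip_j\tilde B_{ij}^2.
$$

Keeping only the first term would give

$$
T_f^2\approx\frac{c\,\langle\tilde B^2\rangle}{4s_z}. \tag{14}
$$

This has the form of the flexible-chain law of [5], except that the additive part of $B$ drops out. Equation (12) includes all higher orders.

### B. Exactly Solvable Models

#### 1. Two letters and the $p$-charge model

Give each monomer $k$ independent fair signs $x^1,\dots,x^k$, with $B(x,y)=-B_0\sum_jx^jy^j$ and $B_0\ne0$. Then $\pi_T$ is a product of binary tables with correlation of modulus $\lambda=\tanh(|B_0|/T)$. Thus $D=k\psi(\lambda)$, where

$$
\psi(\lambda)=\tfrac12\big[(1+\lambda)\ln(1+\lambda)+(1-\lambda)\ln(1-\lambda)\big],\qquad \tfrac12\lambda^2\le\psi(\lambda)\le\lambda^2\ln2.
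$$

A binary symmetric table has $\eta=\lambda^2$, and $\eta$ of a product is the largest $\eta$ of its factors [16]. For $T\ge T_f$ we have $\lambda^2\le4s_z/(ck)$. So for every $z$, Theorems 2(a) and 3 hold at all temperatures once $k\ge4s_z$. For $z=6$, the coordination number of the cubic lattice, four charges suffice.

For the two-letter chain, $k=1$, we obtain:

| $z$ | Equation (12) | Exact $T_f$ | Estimate (14) |
|---|---|---|---|
| 3 | $\psi(\lambda)=\ln(4/3)$ | $1.10\,\lvert B_0\rvert$ | $1.32\,\lvert B_0\rvert$ |
| 4 | $\psi(\lambda)=\ln(3/2)$ | $0.84\,\lvert B_0\rvert$ | $1.11\,\lvert B_0\rvert$ |

For $z\ge6$ the two-letter chain behaves differently. At $T_f$,

$$
\frac{(z-3)^2\lambda^2}{z-1}\ge\frac{2s_z(z-3)^2}{(z-1)(z-2)\ln2}.
$$

The right side increases with $z$ and exceeds 1 at $z=6$. By Theorem 2(b), the liquid formula fails before its entropy reaches zero. The threshold $\lambda=\sqrt{z-1}/(z-3)$ is what Eq. (5) of [8] gives for an uncorrelated sequence at full occupancy. Theorem 2(b) thus confirms that the liquid fails beyond this predicted line, and extends the statement to every matrix.

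#### 2. Potts model

For $B_{ij}=-B_0\delta_{ij}$ and even composition,

$$
(\pi_T)_{ij}=\frac{1-\lambda}{q^2}+\frac\lambda q\delta_{ij},\qquad \lambda=\frac{e^{B_0/T}-1}{e^{B_0/T}+q-1}.
$$

For $B_0>0$, (10) gives $\eta\le\lambda$. Take $z=6$ and $q=20$. At $\lambda=1/3$ one finds $D\approx0.47$, which exceeds $s_6/2\approx0.40$. Hence $\lambda<1/3$ for all $T\ge T_f$, and this twenty-letter chain is also solved at every temperature.

### C. Which Chains Freeze?

For $z=3$ and $z=4$ the answer is complete. The chain freezes at a positive temperature if and only if

$$
D_0>\ln\tfrac43\quad(z=3),\qquad D_0>\ln\tfrac32\quad(z=4). \tag{15}
$$

The attractive Potts chain has $D_0=\ln q$ and freezes for every $q\ge2$. The repulsive Potts chain has $D_0=\ln[q/(q-1)]$. It freezes only for $q=2,3$ when $z=3$, and only for $q=2$ when $z=4$.

In the hydrophobic–polar model only hydrophobic pairs attract, and $D_0=h$. It freezes exactly when the minority species makes up more than about $8.4\%$ of the chain for $z=3$, or $14.0\%$ for $z=4$.

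The conclusion of [5] that every heteropolymer freezes therefore fails on these lattices. If the best contact table is cheap enough in information, the chain reaches it without running out of conformations.

## IV. CONCLUSION

We have determined the quenched free energy and freezing temperature of a compact heteropolymer with an arbitrary interaction matrix on Bethe lattices of coordination 3 and 4. We have also proved that its overlaps take only the values 0 and 1. The same solution holds at any coordination number under the condition $(z-3)\eta<1$.

The results have three limits. First, for $z\ge5$ there is a gap between the two conditions of Theorem 2, and the two-letter chain at $z=5$ falls in it near $T_f$. Where the formula fails, we have not found the true free energy. Second, the lattice is a fully occupied random graph, and we make no claim about lattices with short loops. Third, the estimates are at exponential order. They show that the frozen phase has entropy $o(N)$, but give neither the number of dominant conformations nor the weights of the two overlap values.

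## APPENDIX A: PROOF OF EQUATION (8)

**1. A nearly random subset.** Let $\xi_1,\dots,\xi_n$ take values in a fixed finite set. Let $y\in\{0,1\}^n$ have exactly $\theta n$ ones, and let $W$ be any further random variable. Write $\xi_y$ for the entries selected by $y$, and $h_\theta$ for the binary entropy of $\theta$. We claim that

$$
H(y|W,\xi)\ge nh_\theta-o(n)\quad\Longrightarrow\quad H(\xi_y|W,y)\ge\theta H(\xi|W)-o(n). \tag{A1}
$$

Put $\mathcal F_j=(W,\xi_{<j},y_{<j})$. Given $\mathcal F_j$, compare the law of $(y_j,\xi_j)$ with the product of Bernoulli$(\theta)$ and the law of $\xi_j$. The mean relative entropies sum to

$$
nh_\theta-\sum_jH(y_j|\xi_j,\mathcal F_j)\le nh_\theta-H(y|W,\xi)=o(n).
$$

Let $\zeta_j$ equal $\xi_j$ if $y_j=1$, and be blank otherwise. Pinsker's inequality and uniform continuity of entropy give

$$
H(\zeta|W)\ge\sum_jH(\zeta_j|\mathcal F_j)=nh_\theta+\theta\sum_jH(\xi_j|\mathcal F_j)+o(n).
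$$

The last sum is at least $H(\xi|W,y)$, which equals $H(\xi|W)-o(n)$ by the hypothesis. Subtracting $H(y|W)\le nh_\theta$ proves (A1).

**2. Colors.** Apply (A1) with $W=(b,C)$, $\xi=\sigma$, and $y$ the indicator of $r(A)$. The hypothesis follows from the last relation in (6). That relation also gives $\mathsf I(\sigma;r|W)=o(N)$, so conditioning on $r$ in place of $y$ costs $o(N)$. Since $(W,r)$ is equivalent to $(G,r)$,

$$
H(\sigma_A|G,r)\ge\alpha H(\sigma|G,r)-o(N). \tag{A2}
$$

**3. Bonds.** Let $A'\supset A$ be another nonrandom union of $o(N)$ intervals, with density $\alpha'>0$. We show that

$$
H(b_A|G)\ge\frac\alpha{\alpha'}H(b_{A'}|G)-o(N). \tag{A3}
$$

Fix $k$ and cut every $k$-th bond to obtain $G^\circ$. Round $A$ and $A'$ to unions of full segments. This changes $o(N)$ monomers and hence changes the entropies by $o(N)$.

Let $W$ consist of $G^\circ$ and the set of first sites of the $n$ segments of $A'$. List those segments in increasing order of their first site. Let $\xi_j$ be the string of marks along the $j$-th segment, and let $y_j$ indicate whether it belongs to $A$.

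Permuting these segments along the chain leaves $(b,C,\sigma,W,\xi)$ unchanged. For a uniform order $r$, therefore, $y$ would be conditionally uniform. By (6) and the chain rule for relative entropy, its actual conditional entropy falls short by only $o(N)$. Thus (A1) applies. Given $W$, the variable $\xi$ is equivalent to $b_{A'}$, and $(y,\xi_y)$ is equivalent to $b_A$. So

$$
H(b_A|G^\circ)\ge\frac\alpha{\alpha'}H(b_{A'}|W)-o(N).
$$

Given $G$, specifying $W$ costs $O(N\ln k/k)$. Hence $H(b_{A'}|W)\ge H(b_{A'}|G)-O(N\ln k/k)$. Also $b_A$ is determined by $(G^\circ,\omega)$ and one bit per segment. By (7),

$$
H(b_A|G^\circ)-H(b_A|G)\le\mathsf I(b_A;G|G^\circ)\le O(N\ln k/k)+o(N).
$$

Letting $k\to\infty$ after $N\to\infty$ proves (A3).

Take $A'$ to be the whole chain. We have

$$
H(\omega_A|G)\ge H(b_A|G)+H(\sigma_A|G,r),\qquad H(b|G)+H(\sigma|G,r)=N\Phi+o(N).
$$

Together with (A2) and (A3), these give (8) with $g=0$.

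**4. Strictness.** Suppose that $\Sigma=0$ and $0<\alpha<1$. Since $s_z>0$, we have $\pi\ne p\otimes p$. For fixed loop-free $C$, independent colors have expected table $p\otimes p$. By (F2), at most $e^{N(h-\kappa)}$ colorings have table $\pi+o(1)$, for some $\kappa>0$. Hence $H(b|G)\ge\kappa N-o(N)$.

Choose $A'\supset A$ with density $1-u$, where $0<u<1-\alpha$. By (6) and (F2), on average at most $cu^2N+o(N)$ sites outside $r(A')$ have a contact with another such site.

Given $G$ and $b_{A'}$, these exceptional sites are known: they are the ones with fewer than $c$ contacts into $r(A')$. At every other site outside $r(A')$, all contacts are known, and hence so are the bonds. Specifying the marks at the exceptional sites costs at most $2\ln z$ each. The orientation is inherited from $A'$. Thus

$$
H(b_{A'}|G)\ge H(b|G)-2cu^2N\ln z-o(N).
$$

Now (A3) gives $H(b_A|G)\ge\alpha H(b|G)+gN-o(N)$, with

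$$
g=\frac{\alpha u}{1-u}\,(\kappa-2cu\ln z).
$$

This is positive for small $u$. Adding (A2) completes the proof. ∎

## APPENDIX B: PROOF OF PROPOSITION 2

Part (a) combines the standard information bound for non-reconstruction on trees [17] with a planting argument. For related passages between trees and random graphs, see [18]. The spectral estimate in (b) is of the kind used in [19].

**Part (a).** Color the $c$-regular tree by the stationary Markov chain $P$. Let $J_t$ be the mutual information between one endpoint of an edge and the colors at depth $t$ on its side. The $c-1$ branches are conditionally independent, and passing through an edge contracts information by at least the factor $\eta$. Hence $J_t\le(c-1)\eta J_{t-1}$, and $J_t\to0$. The two colors on the edge share information at most $2J_t$ with its depth-$t$ boundary. Their conditional law given that boundary therefore tends to $\pi$ in mean.

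Fix compatible tables $\pi_N\to\pi$. Let $n(C)$ count the colorings of $C$ with table $\pi_N$. By (4), its mean over uniform $C$ is

$$
\bar n=e^{N(h-cD/2)+o(N)}.
$$

Choose $(C,\sigma)$ uniformly among pairs with this table, and call this law $\mathbb P_*$. Sample $K$ independent uniform oriented edges. Expose the pairing outward from them. As $N\to\infty$, their depth-$t$ neighborhoods become disjoint trees carrying independent copies of the Markov coloring.

Exchanging the colorings of two such neighborhoods with identical boundary colors preserves the table. Condition on $C$, the sampled edges, the colors outside the interiors, and the multiset of the $K$ colorings. All assignments compatible with the boundaries are then equally likely. As $K\to\infty$, the conditional law of the colors on the first two edges therefore approaches the product of their two tree posteriors.

Now let $t\to\infty$. Given only $C$ and two random edges, the conditional law of the colors on those edges tends to $\pi\otimes\pi$ in mean. Let $\sigma'$ be a second, conditionally independent coloring of $C$. Taking first and second moments shows that the joint table of $(\sigma,\sigma')$ tends to $\pi\otimes\pi$ in probability.

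By (4) with $q^2$ colors, at most $(cN-1)!!\,\bar n^2e^{o(N)}$ triples $(C,\sigma,\sigma')$ have joint table $\pi\otimes\pi+o(1)$. Each has probability $[(cN-1)!!\,\bar n\,n(C)]^{-1}$. Consequently

$$
\mathbb P_*\big(n(C)>e^{\delta N}\bar n\big)\le e^{-\delta N+o(N)}+o(1).
$$

The density of $C$ under $\mathbb P_*$ is $n(C)/\bar n$, so $\mathbb P_*(n(C)\le\bar n/2)\le1/2$. It follows that, for large $N$, a uniform $C$ has $n(C)>\bar n/2$ with probability at least $e^{-\delta N}/3$.

By (F2), all but an exponentially small fraction of pairings $C$ have at least $\bar n/2$ colorings with table within $O(\sqrt\delta)$ of $\pi$. The expected number of conformations of $G$ whose contact pairing is exceptional is thus exponentially smaller than $e^{Ns_z}$. By (F1), w.h.p. $G$ has $e^{Ns_z-o(N)}$ unexceptional conformations. Multiplying by $\bar n/2$ and letting $\delta\to0$ proves (a).

**Part (b).** Let $\varphi$ be an eigenfunction of $P$ for $\lambda$, with mean 0 and variance 1 under $p$. Let $X_d$ be the sum of $\varphi(\sigma_v)\varphi(\sigma_w)$ over all non-backtracking walks of length $d$ in $G$, where $v$ and $w$ are the endpoints.

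In a uniform state with a given table, colors are asymptotically independent across a bond and follow the Markov chain across a contact. Only walks made entirely of contacts contribute to the limiting mean. For tables within $\delta$ of $\pi$,

$$
\mathbb EX_d/N=c(c-1)^{d-1}\lambda^d+O_d(\delta)+o(1). \tag{B1}
$$

Such a state is generated by a bounded number of uniform permutations and pairings. By (F2), a deviation of $X_d$ by $N/2$ has probability at most $e^{-2\kappa N}$, with $\kappa>0$ independent of $\delta$.

Let $\hat G$ be the adjacency matrix. The matrix counting these walks is

$$
(z-1)^{d/2}\Big[U_d(x)-\frac{U_{d-2}(x)}{z-1}\Big],\qquad x=\frac{\hat G}{2\sqrt{z-1}},
$$

where the Chebyshev polynomials satisfy $|U_d|\le d+1$ on $[-1,1]$. So in a graph satisfying (F3),

$$
|X_d|/N\le2d(z-1)^{d/2}+O_d(\delta)+o(1). \tag{B2}
$$

Since $(c-1)|\lambda|>\sqrt{z-1}$, we can choose $d$ so that the modulus of the main term of (B1) exceeds that of (B2) by 1. For small $\delta$, graphs satisfying (F3) then account for at most a fraction $e^{-2\kappa N}$ of the states. Decrease $\delta$ further if necessary, average over $s$ using (5), and apply Markov's inequality. This gives (b). ∎

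## APPENDIX C: PROOF OF THEOREM 3

Write $\pi=\pi_*$. Suppose that, along a subsequence and with probability bounded below, $Q$ stays a fixed distance from the allowed values. Condition on this event and on the following events, which hold w.h.p.:

- both tables are $\pi+o(1)$, and $F=Nf+o(N)$;
- only $N^{o(1)}$ sites lie on cycles of length at most $2\ell^2$.

The second holds because the expected number of such cycles is $O(z^{2\ell^2})=N^{o(1)}$.

Each of the two conformations has Gibbs weight $e^{-N\Sigma+o(N)}$. Both states are therefore flat, and every value of $(G,s,r,r')$ has probability at most $e^{-N(\Phi+\Sigma)+o(N)}/M$. Condition on the most likely pattern. Then (9) gives $\alpha\Sigma+g\le0$. Hence either $\alpha=0$, or $\Sigma=0$ and $\alpha=1$.

**Case $\alpha=0$.** Group the windows $\ell$ at a time. Suppose $r$ and $r'$ coincide at two monomers of a group but differ between them. The group then meets a cycle of length at most $2\ell^2$, and there are only $N^{o(1)}$ such groups.

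In every other group the coincidences form an interval. All but $O(\ell)$ of its monomers lie in windows without new bonds, and hence in $A$. Thus $Q\le\alpha+O(1/\ell)+o(1)\to0$.

**Case $\alpha=1$, $\Sigma=0$.** Now $r'$ has only $o(N)$ new bonds. Write $r'_I=r_{\tau(I)}$. Given $(b,C,r)$, the permutation $\tau$ is determined by an *itinerary*. This specifies the starting point and direction, the positions of the new bonds, the half-edges they leave by, and the directions taken after them. There are $e^{o(N)}$ itineraries.

Let $\mathbb P_0$ be the law in which $b,C,r$ are uniform and $s$ has independent species, all four being independent. Our flat law has density at most $e^{NcD(\pi)/2+o(N)}$ with respect to $\mathbb P_0$.

Under $\mathbb P_0$, following a fixed itinerary exposes $o(N)$ contacts and determines $\tau$, and hence $Q$, independently of $s$. By (F2), except with exponentially small probability, the pair coloring $(\sigma,\sigma')$ has composition close to

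$$
\gamma=Q\,\mathrm{diag}(p)+(1-Q)\,p\otimes p. \tag{C1}
$$

Let $(X,X')$ and $(Y,Y')$ be the pair colors at the ends of a random contact of $r$. Given $s$ and the exposed contacts, (4) bounds the probability of any prescribed law of these four variables by $e^{-Nc\,\mathsf I(XX';YY')/2+o(N)}$. Moreover,

$$
\mathsf I(XX';YY')=\mathsf I(X;Y)+\mathsf I(X';Y|X)+\mathsf I(XX';Y'|Y),
$$

and $\mathsf I(X;Y)=D(\pi)+o(1)$ on the support of the flat law.

Multiply by the density bound and sum over itineraries. Under the flat law, w.h.p. (C1) holds up to $o(1)$ and the last two information terms are $o(1)$. Thus $X'-X-Y-Y'$ is asymptotically a Markov chain, and the law of $(X',Y')$ is

$$
Q^2\pi+(1-Q^2)\,p\otimes p+o(1).
$$

The two conformations share all but $o(N)$ contacts, so this law must also be $\pi+o(1)$. Since $\Sigma=0$ implies $\pi\ne p\otimes p$, we obtain $Q\to1$.

Both cases contradict the initial supposition. ∎
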